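\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Countable irredundance in ZFC]{A nonseparable C*-algebra
with countable irredundance in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
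\subjclass[2020]{46L05, 03E75, 03E35, 54G12}

\begin{abstract}
A set of elements of a C*-algebra is irredundant if deleting any one of them
makes the generated C*-subalgebra smaller. Hida and Koszmider used
$\diamondsuit$ to obtain a nonseparable, fully noncommutative, scattered
C*-subalgebra of $\B(\ell_2)$ whose irredundant sets are countable and whose
commutative subalgebras are separable.

We construct such an algebra in ZFC. It has a stronger property: each of its
nonseparable C*-subalgebras is the whole algebra modulo a separable ideal.
This answers two questions of Hida and Koszmider in the negative.

In contrast, under the Proper Forcing Axiom every nonseparable commutative
C*-algebra has an uncountable irredundant set. We also prove that
$d(\A)\leq 2^{irr(\A)}$ for infinite dimensional C*-algebras $\A$ of type I.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{HK}]
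Write $C^*(\X)$ for the C*-subalgebra generated by a subset $\X$ of a
C*-algebra $\A$. The set $\X$ is irredundant if
$a\notin C^*(\X\setminus\{a\})$ for all $a\in\X$. The supremum of the
cardinalities of the irredundant subsets of $\A$ is denoted by $irr(\A)$.
\end{definition}

An irredundant set is discrete in the norm topology, so $irr(\A)$ is at most
the density $d(\A)$. This paper concerns nonseparable algebras for which
$irr(\A)$ is nevertheless countable.

For Boolean algebras the analogous phenomenon depends on the axioms of set
theory. Examples were found by Rubin \cite{rubin} under $\diamondsuit$, by
Kunen (see \cite{negrepontis}) under the continuum hypothesis CH, and by
Todorcevic \cite{partition} under $\mathfrak b=\omega_1$. Todorcevic also
proved that Martin's axiom with the negation of CH excludes them
(\cite{irr}, \cite{biort}).

The main theorem of Hida and Koszmider \cite[Theorem 1.2]{HK} provides a
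noncommutative example under $\diamondsuit$. It is a fully noncommutative
scattered subalgebra of $\B(\ell_2)$, and all its commutative subalgebras are
separable. They asked whether it is consistent that every nonseparable
C*-algebra has an uncountable irredundant set, at least if the algebra is AF,
scattered, or contained in $\B(\ell_2)$ (\cite[Question 1.3]{HK}). They also
asked whether it is consistent that every nonseparable scattered algebra has
a quotient with a nonseparable commutative subalgebra
(\cite[Question 1.6]{HK}). Later Hida \cite{almost} showed that under the
Proper Forcing Axiom (PFA) every nonseparable scattered algebra has an
uncountable \emph{almost} irredundant set, that is, a set no member of which
lies in the closed absolutely convex hull of the products of the others.

We show that $\diamondsuit$ can be removed from the theorem of Hida and
Koszmider, and that its conclusion can be strengthened. So all versions of
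both questions have negative answers.

\begin{theorem}\label{main}
In ZFC there is a fully noncommutative, thin-tall, scattered AF C*-algebra
$\A\subseteq\B(\ell_2)$ of density $\omega_1$ such that:
\begin{enumerate}
\item for every nonseparable C*-subalgebra $\B\subseteq\A$ there is a
separable ideal $\I$ of $\A$ with $\B+\I=\A$;
\item every irredundant subset of $\A$ is countable;
\item every commutative quotient of a C*-subalgebra of $\A$ is separable.
In particular, no quotient of $\A$ has a nonseparable commutative subalgebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Proposition \ref{structure} with Theorem \ref{final}.
\end{proof}

Property (1) may be compared with Shelah's ZFC example of an uncountable
group whose proper subgroups are all countable \cite{shelah}. Nonseparable
C*-algebras without nonseparable commutative subalgebras were already known
in ZFC (\cite{popa}, \cite{bice}), but those examples have uncountable
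irredundant sets, as observed in \cite{HK}.

The commutative case of \cite[Question 1.3]{HK} is recorded as open in
\cite{HK} and \cite{almost}, since the Boolean results apply only to totally
disconnected spectra (see also \cite[Section 5]{survey}). Its answer is the
opposite one, so noncommutativity is indispensable in
Theorem \ref{main}\,(2).

\begin{theorem}\label{pfa}
Assume PFA. A nonseparable C*-algebra whose irreducible representations are
all finite dimensional has an uncountable irredundant set. In particular,
this holds for every nonseparable commutative C*-algebra.
\end{theorem}

Under CH the density of a subalgebra of $\B(\ell_2)$ is at most $\omega_1$,
so the density in Theorem \ref{main} cannot be increased in ZFC. The same
limitation holds for all algebras of type I, by the next result. It answers
the type I part of \cite[Question 1.8\,(1)]{HK} and extends the commutative
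case \cite{bidiscrete} and the scattered case \cite[Theorem 3.18]{HK}.

\begin{theorem}\label{typeI}
If $\A$ is an infinite dimensional C*-algebra of type I, then
$d(\A)\leq 2^{irr(\A)}$.
\end{theorem}

We do not decide whether this inequality holds for all C*-algebras. The
following case, which lies between Theorems \ref{main} and \ref{pfa}, is also
left open.

\begin{question}
Does PFA imply that every nonseparable liminal C*-algebra has an uncountable
irredundant set?
\end{question}

Let us describe the construction. From \cite[Section 5]{HK} we take the idea
of building a thin-tall algebra out of finite dimensional algebras which act
on finitely many of $\omega_1$ copies of $\ell_2$. There the pieces are
assembled along a capturing construction scheme, which forces approximate
relations $p_1\approx p_2p_3$ in uncountable families of projections.
Capturing schemes exist under $\diamondsuit$ and after adding $\omega_1$
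Cohen reals \cite{KL}, but Hida's theorem shows that such relations cannot be
secured in ZFC.

We use a different mechanism. Our algebra has irreducible representations
$\pi_\alpha$ on $\ell_2$ for $\alpha<\omega_1$. We fix a faithful state
$\varphi$ and a completely positive map $\Phi$ on $\B(\ell_2)$. We arrange
that, for $\alpha$ close to a limit ordinal $\delta$ and for suitable $x$,
\[
\pi_\alpha\big((a-\lambda)^*x(a-\lambda)\big)\approx
s\,\Phi(\pi_{\alpha+1}(x))
\]
in the weak$^*$ sense, where $\lambda$ and $s$ are the mean and the variance
of $\pi_\delta(a)$ in the state $\varphi$. The point is that $s$ does not
depend on the accuracy of the approximation. If $\B$ is nonseparable, it
follows that for all large $\alpha$ the map $\Phi$ sends $\pi_{\alpha+1}[\B]$
into the weak$^*$ closure of $\pi_\alpha[\B]$. The choice of $\Phi$ then makes
$\pi_\alpha[\B]$ irreducible.

Section 2 collects preliminaries. Section 3 contains general facts on
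irredundant sets and the proof of Theorem \ref{typeI}, and Section 4 contains
the proof of Theorem \ref{pfa}. The algebra of Theorem \ref{main} is defined
in Section 5, and its subalgebras are analysed in Section 6. Additional
axioms are used only in Section 4.

Subalgebras are C*-subalgebras, ideals are closed and two-sided, and
$*$-homomorphisms need not be unital. We write $\K(\ell_2)$ for the compact
operators and identify a scalar with the corresponding multiple of the unit.
The weak$^*$ topology of $\B(\ell_2)$ comes from the duality with the trace
class, and normal means weak$^*$ continuous. An ordinal is the set of its
predecessors, and $\N=\{0,1,\dots\}$. Results of \cite{HK} are numbered as in
the arXiv version.

\section{Preliminaries}

\subsection{Scattered C*-algebras}

A nonzero projection $p\in\A$ is minimal if $p\A p=\C p$. The algebra $\A$ is
scattered if each of its nonzero quotients has a minimal projection. Its
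Cantor--Bendixson series is then the continuous chain of ideals $(\I_\alpha)$
in which $\I_0=\{0\}$ and $\I_{\alpha+1}/\I_\alpha$ is generated by the
minimal projections of $\A/\I_\alpha$. The algebra is thin-tall if the series
has length $\omega_1$ and all $\I_{\alpha+1}/\I_\alpha$ are separable. It is
fully noncommutative if each $\I_{\alpha+1}/\I_\alpha$ is isomorphic to the
algebra of all compact operators on some Hilbert space. We need two facts
from \cite{GK}; see also \cite[Proposition 2.1 and Theorem 2.2]{HK}.

\begin{proposition}\label{scattered}\
\begin{enumerate}
\item Every nonzero subalgebra of a quotient of a scattered algebra has a
minimal projection.
\item Let $\A$ be the union of a continuous increasing chain of ideals
$(\I_\alpha)_{\alpha<\omega_1}$ with $\I_0=\{0\}$. Suppose that each
$\I_{\alpha+1}/\I_\alpha$ is isomorphic to $\K(\ell_2)$ and essential in
$\A/\I_\alpha$. Then $\A$ is scattered, thin-tall and fully noncommutative,
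and the chain is its Cantor--Bendixson series.
\end{enumerate}
\end{proposition}

\subsection{Coherent finite sets of countable ordinals}

The construction needs only the following well-known structure, which is also
provided by the balls of Todorcevic's function $\rho$ \cite{pairs}. We
include a proof.

\begin{lemma}\label{coherent}
There are finite sets $F_k(\beta)$, for $k\in\N$ and $\beta<\omega_1$, such
that
\begin{enumerate}
\item $\beta\in F_k(\beta)\subseteq F_{k+1}(\beta)$ and
$\bigcup_{k}F_k(\beta)=\beta+1$;
\item if $\alpha\in F_k(\beta)$, then
$F_k(\alpha)=F_k(\beta)\cap(\alpha+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use recursion on $\beta$, starting with $F_k(0)=\{0\}$. For $\beta>0$
choose $\beta_0\leq\beta_1\leq\dots<\beta$ such that each $\alpha<\beta$ is at
most some $\beta_n$. Choose $0=k_0<k_1<\dots$ with
$\beta_n\in F_{k_{n+1}}(\beta_{n+1})$, and put
\[
F_k(\beta)=F_k(\beta_n)\cup\{\beta\}\qquad\text{for }k_n\leq k<k_{n+1}.
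\]
Condition (2) is inherited from the $\beta_n$. The sets increase with $k$
because $F_{k_{n+1}}(\beta_n)\subseteq F_{k_{n+1}}(\beta_{n+1})$. For
$k\geq k_n$ we have $\beta_n\in F_k(\beta)$ and hence
$F_k(\beta_n)\subseteq F_k(\beta)$. So their union is $\beta+1$.
\end{proof}

\section{Irredundant sets}

\subsection{Elementary reductions}

\begin{lemma}\label{elementary}
Let $\A$ be a C*-algebra and $\kappa$ an infinite cardinal. Each of the
following implies that $\A$ has an irredundant set of cardinality $\kappa$:
\begin{enumerate}
\item some quotient of a subalgebra of $\A$ has such a set;
\item the unitization of $\A$ has such a set;
\item $\A$ has $\kappa$ pairwise orthogonal nonzero positive elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose one preimage of each element. For (2), by
\cite[Lemma 3.1]{HK} we may delete one element so that no remaining element
lies in the unital subalgebra generated by the others. Then we subtract from
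each element its scalar part. Item (3) is \cite[Proposition 3.12]{HK}.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that for every nonseparable subalgebra $\B$ of $\A$ there is a
separable ideal $\I$ of $\A$ with $\B+\I=\A$. Then every irredundant subset
of $\A$ is countable.
\end{proposition}
\begin{proof}
Suppose that $\X$ is uncountable and irredundant, and split it into disjoint
uncountable sets $\X_0$ and $\X_1$. As $\X_0$ is discrete, $\B=C^*(\X_0)$ is
nonseparable. Take $\I$ as in the hypothesis. Since $\B\subseteq C^*(\X)$,
\[
C^*(\X)=\B+(C^*(\X)\cap\I).
\]
The second summand is separable, so it is contained in $C^*(\mathcal Y)$ for
a countable $\mathcal Y\subseteq\X$. Thus
$C^*(\X)=C^*(\X_0\cup\mathcal Y)$, and any element of
$\X_1\setminus\mathcal Y$ contradicts irredundance.
\end{proof}

\subsection{Irredundance in algebras of type I}

We use Hida's theorem that the $\pi$-weight, and hence the density, of an
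infinite compact Hausdorff space $K$ is at most $irr(C(K))$
(\cite{bidiscrete}, \cite[Corollary 3.11]{HK}). We also use two standard
properties of type I algebras \cite[Sections 6.1 and 6.2]{pedersen}. Every
nonzero ideal contains a nonzero commutative hereditary subalgebra, and the
range of every irreducible representation contains the compact operators.

\begin{proof}[Proof of Theorem \ref{typeI}]
Put $\kappa=irr(\A)$, which is infinite by \cite[Proposition 3.12]{HK}. Take
a maximal family $(\CC_i)$ of nonzero commutative hereditary subalgebras
which generate pairwise orthogonal ideals. By Lemma \ref{elementary}\,(3) it
has at most $\kappa$ members. By Lemma \ref{elementary}\,(1),\,(2) and Hida's
theorem, the spectrum of each $\CC_i$ has a dense subset of cardinality at
most $\kappa$. Extend the corresponding characters to pure states of $\A$, and
let $\pi$ be the direct sum of all the resulting irreducible representations.

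The representation $\pi$ is faithful on each $\CC_i$. So $\J=\ker\pi$
satisfies $\CC_i\J\CC_i\subseteq\CC_i\cap\J=\{0\}$. Hence $\J\CC_i=\{0\}$, and
$\J$ is orthogonal to the ideal generated by $\CC_i$. Maximality gives
$\J=\{0\}$. By Lemma \ref{elementary}\,(1),\,(3), each irreducible
representation of $\A$ has dimension at most $\kappa$. Therefore $\A$ embeds
into $\B(\ell_2(\kappa))$, which has cardinality $2^\kappa$.
\end{proof}

\section{Commutative algebras under PFA}

An ideal $\mathfrak I$ of countable subsets of $\omega_1$, containing the
finite sets, is a P-ideal if for every sequence $(S_n)$ in $\mathfrak I$ there
is $S\in\mathfrak I$ with all $S_n\setminus S$ finite. We use three
consequences of PFA.
\begin{itemize}
\item[(a)] A regular space without uncountable discrete subspaces is
hereditarily Lindel\"of \cite[Chapter 8]{partition}.
\item[(b)] $\mathfrak b>\omega_1$, that is, any $\omega_1$ functions in
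$\N^\N$ are eventually dominated by a single function.
\item[(c)] For every P-ideal $\mathfrak I$ on $\omega_1$, either some
uncountable set has all its countable subsets in $\mathfrak I$, or some
uncountable set has no infinite subset in $\mathfrak I$
(\cite{AT}, \cite{pid}).
\end{itemize}
The use of (b) and (c) to obtain uncountable weak$^*$ null families of
functionals goes back to Todorcevic \cite{biort}; for related topological
applications see \cite{EN}. The pairs of points found below form a bidiscrete
system in the sense of \cite{DJ}.

\begin{proposition}\label{commutative}
Assume PFA. Every nonseparable commutative C*-algebra has an uncountable
irredundant set.
\end{proposition}
\begin{proof}
By Lemma \ref{elementary} it suffices to consider an algebra $C(K)$ of density
$\omega_1$, with $K$ compact. Let $\{g_\xi:\xi<\omega_1\}$ be dense in it. If
$K$ has an uncountable discrete subspace, Urysohn's lemma gives an uncountable
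irredundant set (\cite[Remark 3.6]{HK}). So by (a) we may assume that $K$ is
hereditarily Lindel\"of. Then each point of $K$ is a zero set, and $K$ is
first countable.

We choose pairwise disjoint two-element sets
$\{x_\alpha,y_\alpha\}\subseteq K$, for $\alpha<\omega_1$, such that
\begin{equation}\label{agree}
g_\xi(x_\alpha)=g_\xi(y_\alpha)\qquad\text{for }\xi<\alpha.
\end{equation}
At stage $\alpha$, take the functions $g_\xi$ for $\xi<\alpha$ and, for each
point chosen earlier, a continuous function vanishing exactly at that point.
As $K$ is not metrizable, this countable family fails to separate some two
points. These points are as required.

Let $\mathfrak I$ consist of the countable subsets of $\omega_1$ which have
finite intersection with each of the sets
\[
W_{\xi,m}=\{\alpha:|g_\xi(x_\alpha)-g_\xi(y_\alpha)|\geq 1/m\}
\qquad(\xi<\omega_1,\ m\geq1).
\]
This is a P-ideal. Indeed, let $S_n\in\mathfrak I$ and let
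$\bigcup_nS_n\subseteq\{s_i:i\in\N\}$. Choose $h_{\xi,m}\in\N^\N$ with
$S_n\cap W_{\xi,m}\subseteq\{s_i:i<h_{\xi,m}(n)\}$. By (b), some $h$
eventually dominates all $h_{\xi,m}$. Then
$\bigcup_n(S_n\setminus\{s_i:i<h(n)\})$ belongs to $\mathfrak I$.

Every uncountable $Y\subseteq\omega_1$ has an infinite subset in
$\mathfrak I$. To see this, take a complete accumulation point $(x,y)$ of
$\{(x_\alpha,y_\alpha):\alpha\in Y\}$ in $K^2$. By \eqref{agree} we have
$x=y$. First countability gives distinct $\alpha_n\in Y$ with
$(x_{\alpha_n},y_{\alpha_n})\to(x,x)$, and then
$\{\alpha_n:n\in\N\}\in\mathfrak I$.

By (c) there is an uncountable $Z$ which has finite intersection with every
$W_{\xi,m}$. So all accumulation points of
$\{(x_\alpha,y_\alpha):\alpha\in Z\}$ lie on the diagonal $\Delta$ of $K^2$.
As the pairs are disjoint, for each $\alpha\in Z$ the set
\[
R_\alpha=\Delta\cup\{(x_\beta,y_\beta),(y_\beta,x_\beta):
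\beta\in Z\setminus\{\alpha\}\}
\]
is a closed equivalence relation which does not identify $x_\alpha$ with
$y_\alpha$. The quotient $K/R_\alpha$ is compact Hausdorff. Hence there is
$f_\alpha\in C(K)$ with $f_\alpha(x_\alpha)\neq f_\alpha(y_\alpha)$ and
$f_\alpha(x_\beta)=f_\alpha(y_\beta)$ for $\beta\in Z\setminus\{\alpha\}$.
The subalgebras $\{f:f(x_\alpha)=f(y_\alpha)\}$ show that
$\{f_\alpha:\alpha\in Z\}$ is irredundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pfa}]
Let $\A$ be as in the theorem. Let $\J_n$ be the intersection of the kernels
of its irreducible representations of dimension at most $n$, with $\J_0=\A$.
Suppose that all $\A/\J_n$ are separable. Then some separable subalgebra $\B$
maps onto each of them. So the irreducible representations of $\A$ remain
irreducible on $\B$, and inequivalent ones remain inequivalent. As $\A$ is of
type I, Kaplansky's Stone--Weierstrass theorem \cite[11.1.6]{dixmier} gives
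$\B=\A$, a contradiction.

So some $\J_{n-1}/\J_n$ is nonseparable. All its irreducible representations
have dimension $n$. By \cite[Theorem 3.2]{fell} it is the algebra of
continuous sections vanishing at infinity of a locally trivial bundle of
$n\times n$ matrix algebras over a locally compact Hausdorff space $X$. This
$X$ cannot be second countable, so the centre $C_0(X)$ is nonseparable. Apply
Proposition \ref{commutative} and Lemma \ref{elementary}\,(1).
\end{proof}

\section{The system of finite dimensional approximations}

\subsection{A state and a completely positive map}

Let $(e_i)_{i\geq1}$ be the standard basis of $\ell_2$. Define $S$ by
$Se_i=2^{-i}e_i$, and let $Q$ be the projection onto the span of the unit
vector $\sum_i2^{-i/2}e_i$. For $T\in\B(\ell_2)$ put
\begin{gather*}
\varphi(T)=\sum_{i\geq1}2^{-i}\langle Te_i,e_i\rangle,\qquad
\var(T)=\varphi(T^*T)-|\varphi(T)|^2,\\
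\Phi(T)=\tfrac12\big(\varphi(T)S+\langle Te_1,e_1\rangle Q\big).
\end{gather*}
Then $\varphi$ is a faithful normal state, and $\Phi$ is a normal completely
positive contraction. Since
$\var(T)=\varphi((T-\varphi(T))^*(T-\varphi(T)))$, we have $\var(T)>0$ unless
$T$ is a scalar.

\begin{lemma}\label{three}
Let $\NN_0,\NN_1,\NN_2$ be weak$^*$ closed subalgebras of $\B(\ell_2)$ with
$\NN_2\neq\{0\}$, $\Phi[\NN_2]\subseteq\NN_1$ and
$\Phi[\NN_1]\subseteq\NN_0$. Then $\NN_0=\B(\ell_2)$.
\end{lemma}
\begin{proof}
Applying $\Phi$ to a nonzero positive element of $\NN_2$, we obtain
$c=sS+tQ\in\NN_1$ with $s>0$ and $t\geq0$. As $c$ is positive and injective,
the bounded sequence $c^{1/m}$ converges strongly to $1$. So $1\in\NN_1$. Both
$S$ and $Q$ have diagonal entries $2^{-i}$, and therefore
\[
\Phi(1)=\tfrac12S+\tfrac12Q,\qquad
\Phi(c)=(s+t)\big(\tfrac16S+\tfrac14Q\big).
\]
Hence $S,Q\in\NN_0$. The projections $E_i$ onto $\C e_i$ belong to $C^*(S)$,
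and the operators $E_iQE_j$ are nonzero multiples of the matrix units. So
$\K(\ell_2)\subseteq\NN_0$, and the lemma follows.
\end{proof}

\subsection{Two embeddings of matrix algebras}

Given integers $1=d_0<d_1<\dots$, let $H_k$ be the span of
$e_1,\dots,e_{d_k}$, let $P_k$ be the projection onto $H_k$, and let
$\M_k=P_k\B(\ell_2)P_k$.

\begin{lemma}\label{embeddings}
There are integers $1=d_0<d_1<\dots$ and $*$-homomorphisms
$\sigma_k,\theta_k:\M_k\to\M_{k+1}$ such that for all $c,x,y\in\M_k$:
\begin{enumerate}
\item $\theta_k$ is injective and $P_k\theta_k(x)=\theta_k(x)P_k=0$;
\item $P_k\sigma_k(c)P_k=\varphi(c)P_k$;
\item with $b=\sigma_k(c)-\varphi(c)$ we have
\[
P_k\,b^*\big(y+\theta_k(x)\big)b\,P_k=\var(c)\,P_k\Phi(x)P_k.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $d_k$ is given. Let $E$ be a finite dimensional Hilbert space.
Every completely positive contraction $\M_k\to\B(E)$ has the form
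$V^*\mu(\cdot)V$, where $V$ is an isometry and $\mu$ is an injective, possibly
nonunital, finite dimensional representation. Indeed, take a finite
dimensional Stinespring dilation $V_0^*\mu_0(\cdot)V_0$ on a space $N_0$, so
that $\|V_0\|\leq1$. On $N_0\oplus E\oplus H_k$ put
\[
\mu(x)=\mu_0(x)\oplus0\oplus x,\qquad
Vv=\big(V_0v,(1-V_0^*V_0)^{1/2}v,0\big).
\]

Apply this to $x\mapsto P_k\Phi(x)P_k$, obtaining $\mu$ on a space $N$ and an
isometry $V:H_k\to N$. Apply it also to $\varphi|\M_k$, obtaining a
representation $\nu$ on a space $L$ of dimension at least $2$ and a unit
vector $\Omega\in L$ with $\varphi(c)=\langle\nu(c)\Omega,\Omega\rangle$. Let
$L_0=L\ominus\C\Omega$. Choose $d_{k+1}$ so that we can identify
\[
H_{k+1}=H_k\oplus(N\otimes L_0).
\]
Define an isometry $W:H_k\otimes L\to H_{k+1}$ by $W(v\otimes\Omega)=v$ and
$W(v\otimes\xi)=Vv\otimes\xi$ for $\xi\in L_0$. Put
\[
\sigma_k(c)=W(1\otimes\nu(c))W^*,\qquad
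\theta_k(x)=0\oplus(\mu(x)\otimes1).
\]
These are $*$-homomorphisms, and (1) holds.

Write $\nu(c)\Omega=\varphi(c)\Omega+\xi_c$. Then $\xi_c\in L_0$ and
$\|\xi_c\|^2=\var(c)$. For $v\in H_k$ we have
\[
\sigma_k(c)v=\varphi(c)v+Vv\otimes\xi_c.
\]
This gives (2). It also shows that $bv=Vv\otimes\xi_c$, a vector annihilated
by $y$. So for $v,w\in H_k$,
\[
\langle(y+\theta_k(x))bv,bw\rangle
=\|\xi_c\|^2\langle\mu(x)Vv,Vw\rangle
=\var(c)\langle\Phi(x)v,w\rangle,
\]
which is (3).
\end{proof}

Fix these objects from now on. Since $d_k\geq k+1$, we have
$1-\varphi(P_k)\leq2^{-k-1}$, and for every $T\in\B(\ell_2)$,
\begin{equation}\label{tail}
\begin{split}
|\varphi(T)-\varphi(P_kTP_k)|&\leq2^{-k-1}\|T\|,\\
\|\Phi(T)-\Phi(P_kTP_k)\|&\leq2^{-k-1}\|T\|.
\end{split}
\end{equation}

\subsection{The inductive limit}

Fix sets $F_k(\beta)$ as in Lemma \ref{coherent}. Let $\D_{\beta,k}$ be the
finite dimensional C*-algebra of all functions $x:\omega_1\to\M_k$ which
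vanish outside $F_k(\beta)$. When $\beta$ and $k$ are given and
$\alpha<\beta$, write
\[
\hat\alpha=\min\{\gamma\in F_k(\beta):\gamma>\alpha\}.
\]
Define $j_{\beta,k}:\D_{\beta,k}\to\D_{\beta,k+1}$ by
\[
j_{\beta,k}(x)(\alpha)=
\begin{cases}
x(\beta)&\text{if }\alpha=\beta,\\
x(\alpha)+\theta_k(x(\hat\alpha))&\text{if }\alpha\in F_k(\beta)\cap\beta,\\
\sigma_k(x(\hat\alpha))&\text{if }\alpha\in F_{k+1}(\beta)\setminus F_k(\beta),\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{embeddings}\,(1) this is an injective $*$-homomorphism.

If $\eta\in F_k(\beta)\cap\beta$, then $\D_{\eta,k}\subseteq\D_{\beta,k}$ and
$j_{\beta,k}$ extends $j_{\eta,k}$. Indeed, let $x\in\D_{\eta,k}$. For
$\alpha<\eta$, Lemma \ref{coherent}\,(2) shows that the applicable case and
the ordinal $\hat\alpha$ are the same for $\eta$ and for $\beta$. For
$\eta\leq\alpha<\beta$ we have $x(\hat\alpha)=0$. So both maps give $x(\eta)$
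at $\eta$, and both give $0$ above $\eta$.

For $x\in\D_{\beta,k}$ put $x_k=x$ and $x_{l+1}=j_{\beta,l}(x_l)$ for
$l\geq k$. Each $\alpha\leq\beta$ belongs to $F_l(\beta)$ for all large $l$.
For these $l$, the operator $x_{l+1}(\alpha)$ is the direct sum of
$x_l(\alpha)$ and a block acting on $H_{l+1}\ominus H_l$. Hence the bounded
sequence $(x_l(\alpha))_l$ converges strongly to a block diagonal operator,
which we denote by $i_{\beta,k}(x)(\alpha)$. For $\alpha>\beta$ put
$i_{\beta,k}(x)(\alpha)=0$. Each block depends $*$-homomorphically on $x$, so
we obtain an injective $*$-homomorphism
\[
i_{\beta,k}:\D_{\beta,k}\longrightarrow\prod_{\alpha<\omega_1}\B(\ell_2).
\]
Let $\A_{\beta,k}$ be its range. By the above,
\[
\A_{\beta,k}\subseteq\A_{\beta,k+1},\qquad
\A_{\eta,k}\subseteq\A_{\beta,k}\quad\text{for }\eta\in F_k(\beta).
\]
In particular, if $\eta\leq\beta$, then $\A_{\eta,k}\subseteq\A_{\beta,l}$ for
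all large $l$. So these algebras form a directed family.

\begin{definition}\label{algebra}
Let $\A$ be the closure of the union of all $\A_{\beta,k}$. For
$0<\alpha<\omega_1$ let $\I_\alpha$ be the closure of
$\bigcup\{\A_{\beta,k}:\beta<\alpha,\ k\in\N\}$, and let $\I_0=\{0\}$. Let
$\pi_\alpha:\A\to\B(\ell_2)$ be the $\alpha$-th coordinate map. For $a\in\A$
put
\[
a_{\alpha,k}=P_k\pi_\alpha(a)P_k.
\]
\end{definition}

The next lemma restates the construction in this notation.

\begin{lemma}\label{rules}
Let $a=i_{\beta,k}(x)\in\A_{\beta,k}$.
\begin{enumerate}
\item $\pi_\beta(a)=x(\beta)$, and $\pi_\alpha(a)=0$ for $\alpha>\beta$.
\item If $\alpha\in F_k(\beta)$, then $\pi_\alpha(a)$ commutes with $P_k$ and
$a_{\alpha,k}=x(\alpha)$.
\item If $\alpha\in F_k(\beta)\cap\beta$, then
$a_{\alpha,k+1}=a_{\alpha,k}+\theta_k(a_{\hat\alpha,k})$.
\item If $\alpha\in F_{k+1}(\beta)\setminus F_k(\beta)$, then
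$a_{\alpha,k+1}=\sigma_k(a_{\hat\alpha,k})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from the definition of $i_{\beta,k}$. For (3) and
(4), apply (2) also to $a=i_{\beta,k+1}(j_{\beta,k}(x))$.
\end{proof}

\begin{proposition}\label{structure}
For each $\alpha<\omega_1$ the algebra $\I_\alpha$ is separable,
$\ker\pi_\alpha=\I_\alpha$, and $\pi_\alpha[\I_{\alpha+1}]=\K(\ell_2)$.
The algebra $\A=\bigcup_{\alpha<\omega_1}\I_\alpha$ is AF, scattered,
thin-tall and fully noncommutative. It has density $\omega_1$, and $\pi_0$
embeds it into $\B(\ell_2)$.
\end{proposition}
\begin{proof}
By definition $\A$ is AF, and the $\I_\alpha$ form a continuous increasing
chain of separable subalgebras. Their union is closed, so it equals $\A$. The
union of the $\A_{\alpha,k}$ for $k\in\N$ is dense in $\I_{\alpha+1}$. So
Lemma \ref{rules}\,(1) gives $\pi_\alpha[\I_{\alpha+1}]=\K(\ell_2)$. It also
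gives $\I_\alpha\subseteq\ker\pi_\alpha$.

An ideal in the closure of a directed union of subalgebras is the closure of
the union of its intersections with them. So for the reverse inclusion it
suffices to consider $a\in\A_{\beta,k}\cap\ker\pi_\alpha$, where
$\alpha\in F_k(\beta)$. We claim that $a_{\gamma,l}=0$ whenever $l\geq k$,
$\gamma\in F_l(\beta)$ and $\gamma\geq\alpha$. Otherwise take a counterexample
$(\gamma,l)$ with $\gamma$ least. As $\pi_\alpha(a)=0$, we have
$\gamma>\alpha$. The predecessor $\gamma'$ of $\gamma$ in $F_l(\beta)$
satisfies $\gamma'\geq\alpha$. By Lemmas \ref{rules}\,(3) and
\ref{embeddings}\,(1),
\[
a_{\gamma',l+1}=a_{\gamma',l}+\theta_l(a_{\gamma,l})\neq0,
\]
contrary to the choice of $\gamma$. This proves the claim. So
$a=i_{\beta,k}(x)$ with $x$ supported in $F_k(\beta)\cap\alpha$. This set is
empty or equal to $F_k(\eta)$ for some $\eta<\alpha$. Hence $a\in\I_\alpha$.

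Thus $\pi_\alpha$ identifies $\A/\I_\alpha$ with a subalgebra of $\B(\ell_2)$,
and $\I_{\alpha+1}/\I_\alpha$ with its essential ideal $\K(\ell_2)$. So
Proposition \ref{scattered}\,(2) applies. The chain is strictly increasing,
which gives $d(\A)=\omega_1$. Finally, $\ker\pi_0=\{0\}$.
\end{proof}

\section{An operator algebra with few nonseparable subalgebras}

Throughout this section $\A$ is the algebra of Definition \ref{algebra}. We
first show that the value of $\varphi$ changes little as one passes from a
coordinate $\delta$ to the coordinates just below it.

\begin{lemma}\label{continuity}
Let $a\in\A_{\zeta,j}$, $\delta\in F_j(\zeta)$ and $k\geq j$. Suppose that
$\gamma\in F_k(\zeta)$, $\gamma\leq\delta$ and
$F_j(\zeta)\cap[\gamma,\delta)=\emptyset$. Then
\[
|\varphi(a_{\gamma,k})-\varphi(\pi_\delta(a))|\leq2^{2-j}\|a\|.
\]
\end{lemma}
\begin{proof}
We may assume that $\|a\|=1$. Let
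$J=\{\gamma\leq\delta:F_j(\zeta)\cap[\gamma,\delta)=\emptyset\}$. We prove by
induction on $k\geq j$ that
\begin{equation}\label{sum}
|\varphi(a_{\gamma,k})-\varphi(a_{\delta,j})|\leq\sum_{j\leq l<k}2^{-l}
\qquad\text{for all }\gamma\in F_k(\zeta)\cap J.
\end{equation}
For $k=j$ the only such $\gamma$ is $\delta$. Assume \eqref{sum} for $k$, and
let $\gamma\in F_{k+1}(\zeta)\cap J$. By \eqref{tail},
\[
|\varphi(a_{\gamma,k+1})-\varphi(a_{\gamma,k})|\leq2^{-k-1}.
\]
If $\gamma\in F_k(\zeta)$, this completes the step. Otherwise
$\gamma<\hat\gamma\leq\delta$, where $\hat\gamma$ is computed in $F_k(\zeta)$,
so $\hat\gamma\in F_k(\zeta)\cap J$. Lemmas \ref{rules}\,(4) and
\ref{embeddings}\,(2) give $a_{\gamma,k}=\varphi(a_{\hat\gamma,k})P_k$. Hence
\[
|\varphi(a_{\gamma,k})-\varphi(a_{\hat\gamma,k})|\leq2^{-k-1},
\]
and the step follows from \eqref{sum} for $\hat\gamma$.

The sum in \eqref{sum} is at most $2^{1-j}$. By \eqref{tail}, the number
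$\varphi(a_{\delta,j})$ is within $2^{-j-1}$ of $\varphi(\pi_\delta(a))$. The
lemma follows.
\end{proof}

For $\alpha<\omega_1$ and $n\in\N$ let
\[
\E_{\alpha,n}=\bigcup\big\{\{x\in\A_{\eta,n}:\|x\|\leq1\}:
\eta<\omega_1,\ \{\alpha,\alpha+1\}\subseteq F_n(\eta)\big\}.
\]
For fixed $\alpha$ these sets increase with $n$, and their union is dense in
the unit ball of $\A$.

\begin{lemma}\label{key}
Let $\delta<\omega_1$ be a nonzero limit ordinal, and let $a\in\A$ with
$\|a\|\leq1$. Put $\lambda=\varphi(\pi_\delta(a))$ and
$s=\var(\pi_\delta(a))$. Define linear maps $T_\alpha:\A\to\B(\ell_2)$, of
norm at most $5$, by
\[
T_\alpha(x)=\pi_\alpha\big((a-\lambda)^*x(a-\lambda)\big)
-s\,\Phi(\pi_{\alpha+1}(x)).
\]
For all $n\in\N$ and $\varepsilon>0$ there is $\alpha_0<\delta$ such that
\[
\|P_nT_\alpha(x)P_n\|\leq\varepsilon
\qquad\text{whenever }\alpha_0<\alpha<\delta\text{ and }x\in\E_{\alpha,n}.
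\]
\end{lemma}
\begin{proof}
The map $T_\alpha$ depends norm continuously on $a$, uniformly in $\alpha$.
So we may assume that $a\in\A_{\zeta,j}$ for some $\zeta$ and $j$. Increasing
$\zeta$ and then $j$, we may assume that $\delta\in F_j(\zeta)$, that
$j\geq n$, and that $t=2^{2-j}$ satisfies $8t\leq\varepsilon$. Choose
$\alpha_0<\delta$ above all elements of $F_j(\zeta)\cap\delta$.

Let $\alpha_0<\alpha<\delta$ and $x\in\E_{\alpha,n}$. Since
$\alpha\notin F_j(\zeta)$, there is $k\geq j$ with
$\alpha\in F_{k+1}(\zeta)\setminus F_k(\zeta)$. Let $\gamma$ be the least
element of $F_k(\zeta)$ above $\alpha$, so that $\alpha<\gamma\leq\delta$. Put
$c=a_{\gamma,k}$. By Lemma \ref{rules}\,(2) we have
$c^*c=(a^*a)_{\gamma,k}$. Lemma \ref{continuity}, applied to $a$ and to
$a^*a$, therefore yields
\begin{equation}\label{moments}
|\varphi(c)-\lambda|\leq t,\qquad|\var(c)-s|\leq3t.
\end{equation}

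As $k\geq n$, there is $\eta$ with $x\in\A_{\eta,k}$ and
$\alpha,\alpha+1\in F_k(\eta)$. Apply Lemma \ref{rules} to $a$ with the
ordinal $\zeta$, and to $x$ with the ordinal $\eta$. It shows that both
$\pi_\alpha(a)$ and $\pi_\alpha(x)$ commute with $P_{k+1}$, and that
\[
a_{\alpha,k+1}=\sigma_k(c),\qquad
x_{\alpha,k+1}=x_{\alpha,k}+\theta_k(x_{\alpha+1,k}).
\]
So Lemma \ref{embeddings}\,(3) gives
\[
P_k\,\pi_\alpha\big((a-\varphi(c))^*x(a-\varphi(c))\big)P_k
=\var(c)\,P_k\Phi(x_{\alpha+1,k})P_k.
\]
By \eqref{moments}, replacing $\varphi(c)$ by $\lambda$ changes the left side
by at most $4t$, and replacing $\var(c)$ by $s$ changes the right side by at
most $3t$. By \eqref{tail}, replacing $x_{\alpha+1,k}$ by $\pi_{\alpha+1}(x)$
then changes the right side by at most $t$. Thus
$\|P_kT_\alpha(x)P_k\|\leq8t\leq\varepsilon$. As $P_n\leq P_k$, we are done.
\end{proof}

\begin{proposition}\label{invariance}
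Let $\B$ be a nonseparable subalgebra of $\A$, and let $\NN_\alpha$ be the
weak$^*$ closure of $\pi_\alpha[\B]$. Then
$\Phi[\NN_{\alpha+1}]\subseteq\NN_\alpha$ for all but countably many
$\alpha<\omega_1$.
\end{proposition}
\begin{proof}
Suppose not. As $\Phi$ is normal, for uncountably many $\alpha$ there is
$x_\alpha\in\B$ with $\|x_\alpha\|\leq1$ and
$\Phi(\pi_{\alpha+1}(x_\alpha))\notin\NN_\alpha$. The Hahn--Banach theorem
gives a normal functional $f_\alpha$ of norm one which vanishes on
$\NN_\alpha$ but not at this operator. Hence there are $r>0$ and an
uncountable set $Z$ of such $\alpha$ with
\begin{equation}\label{lower}
|f_\alpha(\Phi(\pi_{\alpha+1}(x_\alpha)))|\geq r
\qquad\text{for }\alpha\in Z.
\end{equation}

Let $m\geq1$. For each $\alpha\in Z$, all sufficiently large $n$ satisfy
\begin{equation}\label{approx}
\operatorname{dist}(x_\alpha,\E_{\alpha,n})<1/m,\qquad
\|f_\alpha-f_\alpha(P_n\,\cdot\,P_n)\|<1/m.
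\end{equation}
So there are $n(m)\in\N$ and an uncountable $Z_m\subseteq Z$ such that
\eqref{approx} holds with $n=n(m)$ for all $\alpha\in Z_m$. Countably many
closed unbounded subsets of $\omega_1$ have unbounded intersection. So there
is a nonzero limit ordinal $\delta<\omega_1$ such that $Z_m\cap\delta$ is
cofinal in $\delta$ for every $m$.

Since $\I_\delta$ is separable, there is $a\in\B\setminus\I_\delta$ with
$\|a\|\leq1$. Then $\pi_\delta(a)\neq0$. Moreover, $\pi_\delta(a)$ is not a
scalar. Indeed, $a\in\I_\beta$ for some $\beta>\delta$, and
$\pi_\delta[\I_\beta]$ is a proper ideal of $\pi_\delta[\A]$, so it does not
contain $1$. Let $\lambda$, $s$ and $T_\alpha$ be as in Lemma \ref{key} for
these $a$ and $\delta$. Then $s>0$, and $s$ does not depend on $m$.

Now fix $m$. Apply Lemma \ref{key} with $n=n(m)$ and $\varepsilon=1/m$, and
take $\alpha\in Z_m$ with $\alpha_0<\alpha<\delta$. Since
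$\|T_\alpha\|\leq5$, the first part of \eqref{approx} gives
$\|P_nT_\alpha(x_\alpha)P_n\|\leq6/m$. The second part then gives
\[
|f_\alpha(T_\alpha(x_\alpha))|\leq11/m.
\]
On the other hand, $(a-\lambda)^*x_\alpha(a-\lambda)$ belongs to $\B$, so
$f_\alpha$ vanishes on its image under $\pi_\alpha$. By \eqref{lower},
\[
|f_\alpha(T_\alpha(x_\alpha))|
=s\,|f_\alpha(\Phi(\pi_{\alpha+1}(x_\alpha)))|\geq sr.
\]
Thus $0<sr\leq11/m$ for every $m$, a contradiction.
\end{proof}

\begin{theorem}\label{final}
The algebra $\A$ has the following properties.
\begin{enumerate}
\item For every nonseparable subalgebra $\B$ there is $\gamma<\omega_1$ with
$\B+\I_\gamma=\A$.
\item Every irredundant subset of $\A$ is countable.
\item If $\J$ is an ideal of a subalgebra $\B$ of $\A$ and $\B/\J$ is
nonseparable, then $\A/\I_\gamma$ is a quotient of $\B/\J$ for some
$\gamma<\omega_1$. In particular, $\B/\J$ is not commutative.
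\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\NN_\alpha$ be as in Proposition \ref{invariance}, and choose
$\gamma$ such that $\Phi[\NN_{\alpha+1}]\subseteq\NN_\alpha$ for all
$\alpha\geq\gamma$. Each $\NN_\alpha$ is nonzero, because $\ker\pi_\alpha$ is
separable. By Lemma \ref{three}, $\NN_\alpha=\B(\ell_2)$ for all
$\alpha\geq\gamma$.

Fix $\alpha\geq\gamma$. By Proposition \ref{scattered}\,(1), the algebra
$\pi_\alpha[\B]$ has a minimal projection $p$. Weak$^*$ density gives
$p\B(\ell_2)p=\C p$, so $p$ has rank one. An irreducible C*-algebra which
contains a nonzero compact operator contains all of them. Hence
\[
\pi_\alpha[\I_{\alpha+1}]=\K(\ell_2)\subseteq\pi_\alpha[\B].
\]
As $\ker\pi_\alpha=\I_\alpha$, this means that
$\I_{\alpha+1}\subseteq\B+\I_\alpha$.

The sum $\B+\I_\gamma$ of a subalgebra and an ideal is closed, and the chain
$(\I_\alpha)$ is continuous. By transfinite induction,
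$\I_\alpha\subseteq\B+\I_\gamma$ for all $\alpha<\omega_1$. So
$\B+\I_\gamma=\A$.

(2) This follows from (1) and Proposition \ref{criterion}.

(3) Suppose that $\J$ is nonseparable. By (1), $\J+\I_\gamma=\A$ for some
$\gamma$. Then $\B=\J+(\B\cap\I_\gamma)$, so $\B/\J$ is separable, contrary to
the hypothesis. Hence $\J$ is separable. For large $\gamma$ we therefore have
both $\J\subseteq\I_\gamma$ and $\B+\I_\gamma=\A$. So $\B/\J$ maps onto
$\A/\I_\gamma$, which contains a copy of $\K(\ell_2)$.
\end{proof}

\begin{remark}
No single $\gamma$ works in (1) for all $\B$. Given $\gamma$, take a
projection $p\in\A_{\gamma,0}$ with $\pi_\gamma(p)\neq0$. The subalgebra
$\B=(1-p)\A(1-p)$ satisfies $\B+\I_{\gamma+1}=\A$, so it is nonseparable. But
$\pi_\gamma(p)$ annihilates $\pi_\gamma[\B]$, so $p\notin\B+\I_\gamma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} U. Abraham, S. Todorcevic, \emph{Partition properties of
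$\omega_1$ compatible with CH}, Fund. Math. 152 (1997), 165--181.

\bibitem{bice} T. Bice, P. Koszmider, \emph{A note on the Akemann--Doner and
Farah--Wofsey constructions}, Proc. Amer. Math. Soc. 145 (2017), 681--687.

\bibitem{dixmier} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{DJ} M. D\v zamonja, I. Juh\'asz, \emph{CH, a problem of Rolewicz and
bidiscrete systems}, Topology Appl. 158 (2011), 2485--2494.

\bibitem{EN} T. Eisworth, P. Nyikos, \emph{Antidiamond principles and
topological applications}, Trans. Amer. Math. Soc. 361 (2009), 5695--5719.

\bibitem{fell} J. M. G. Fell, \emph{The structure of algebras of operator
fields}, Acta Math. 106 (1961), 233--280.

\bibitem{GK} S. Ghasemi, P. Koszmider, \emph{Noncommutative Cantor--Bendixson
derivatives and scattered C*-algebras}, Topology Appl. 240 (2018), 183--209.

\bibitem{bidiscrete} C. S. Hida, \emph{Two cardinal inequalities about
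bidiscrete systems}, Topology Appl. 212 (2016), 71--80.

\bibitem{almost} C. S. Hida, \emph{Uncountable almost irredundant sets in
nonseparable C*-algebras}, arXiv:2012.13746.

\bibitem{HK} C. S. Hida, P. Koszmider, \emph{Large irredundant sets in
operator algebras}, Canad. J. Math. 72 (2020), 988--1023; arXiv:1808.01511.

\bibitem{KL} D. Kalajdzievski, F. Lopez, \emph{Forcing and construction
schemes}, arXiv:1711.11148.

\bibitem{survey} P. Koszmider, \emph{Some topological invariants and
biorthogonal systems in Banach spaces}, Extracta Math. 26 (2011), 271--294.

\bibitem{negrepontis} S. Negrepontis, \emph{Banach spaces and topology}, in:
Handbook of Set-Theoretic Topology, North-Holland, 1984, 1045--1142.

\bibitem{pedersen} G. K. Pedersen, \emph{C*-algebras and their automorphism
groups}, Academic Press, 1979.

\bibitem{popa} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite
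von Neumann algebras}, J. Operator Theory 9 (1983), 253--268.

\bibitem{rubin} M. Rubin, \emph{A Boolean algebra with few subalgebras,
interval Boolean algebras and retractiveness}, Trans. Amer. Math. Soc. 278
(1983), 65--89.

\bibitem{shelah} S. Shelah, \emph{On a problem of Kurosh, J\'onsson groups,
and applications}, in: Word Problems II, North-Holland, 1980, 373--394.

\bibitem{pairs} S. Todorcevic, \emph{Partitioning pairs of countable
ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{partition} S. Todorcevic, \emph{Partition problems in topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{irr} S. Todorcevic, \emph{Irredundance in Boolean algebras}, Trans.
Amer. Math. Soc. 339 (1993), 35--44.

\bibitem{pid} S. Todorcevic, \emph{A dichotomy for P-ideals of countable
sets}, Fund. Math. 166 (2000), 251--267.

\bibitem{biort} S. Todorcevic, \emph{Biorthogonal systems and quotient spaces
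via Baire category methods}, Math. Ann. 335 (2006), 687--715.

\end{thebibliography}

\end{document}
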